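\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}

\title{Separating Contagion from Homophily\\ in a Single Snapshot of a Social Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is widely held that one observation of a social network cannot reveal whether friends are alike because of contagion or because of homophily. We show that it can. We derive moment inequalities that hold whenever people are drawn independently and ties form independently given their characteristics. These characteristics may be latent, may have any dimension and may include the trait under study. We then prove that noisy continuous-time contagion on a sparse latent-type network violates the inequalities whenever the best-connected people have a nonzero average effect on their friends. No functional form is assumed, and feedback and latent homophily may both be present. The resulting test has size tending to zero uniformly over all homophily models and power tending to one. For monotone contagion with random initial states, the snapshot also determines the size of the causal effect up to a constant factor. The test remains consistent for monotone processes that have run indefinitely, provided they forget their past. Some such condition is needed, since no test detects a high-temperature Ising equilibrium.
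\end{abstract}

\section{Introduction}

Whether a trait spreads between friends determines whether an intervention on one person benefits others. The main obstacle to answering this question from observational data is homophily: people who are already alike tend to become friends. After Christakis and Fowler (2007) reported that obesity spreads through social ties, Shalizi and Thomas (2011) argued that contagion is generically confounded with homophily on unmeasured characteristics, even in longitudinal studies.

Most responses rely on observing the exposure before the outcome, together with further structure. Liu and Tchetgen Tchetgen (2020) use a negative control exposure and models for the outcome and for tie formation. They point out that feedback between visits can invalidate their negative control. Egami and Tchetgen Tchetgen (2024) use two negative controls, a bridge function and a completeness condition. McFowland and Shalizi (2023) assume a linear outcome model and a network dense enough for latent positions to be estimated consistently. Ver Steeg and Galstyan (2011, 2013) allow arbitrary latent homophily and derive testable constraints, but need several waves of a time-homogeneous Markov process. Clark (2026) gives bounds from two waves when the strength of homophily is restricted.

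With a single wave, the accepted view is that influence, homophily and shared environment cannot be told apart (VanderWeele and An, 2013). The positive results that we know of restrict the competing explanation. Bramoull\'e, Djebbari and Fortin (2009) and Graham (2008) use linear models and exogeneity restrictions on the network or the groups. Jackson and Storms (2017) test pure coordination against a simple model of homophily. Wu and Bhattacharya (2025) let latent variables link only adjacent people, and assume that contagion and confounding do not act on the same variable.

In this paper we use one wave and place no restriction on the form of homophily. The null hypothesis contains every model with independent individuals and conditionally independent ties, and every mixture of such models. We construct one test that is valid for this whole class and is consistent against nonparametric continuous-time contagion on sparse networks. Nothing about the timing of events is observed. To our knowledge, this is the first proof that a snapshot separates contagion from this class.

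The argument rests on an asymmetry. A person with many friends, whom we call a hub, can move each of them, whereas no single friend has much effect on the hub. Under contagion, a hub's idiosyncratic behavior makes her friends alike, but this resemblance does not pass through a shared friend to the friends of a second hub. Homophily cannot behave in this way. If a hub's friends are unusual because of selection, then other hubs who select the same people must also have unusual friends. The friends of nearby hubs thus play the role of negative controls. Their validity follows from the symmetry of ties, and no completeness condition is required.

Two ideas come from earlier work. Ver Steeg and Galstyan proposed refuting homophily through inequalities that all hidden-variable models obey. Our inequalities are an instance of the reflection positivity of graph homomorphism densities (Freedman, Lov\'asz and Schrijver, 2007). Our contribution is to find a family of such inequalities that contagion must violate, and a test of them that is uniformly valid.

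Section \ref{sec:prelim} defines the two classes of models. Section \ref{sec:main} gives the inequalities, their violation and the test. Section \ref{sec:long} treats processes that have run for a long time, and Section \ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

There are $n$ people. We observe, once, the undirected network of ties and a trait $Y_i\in\{0,1\}$ for each person $i$. Each person has an unobserved type $U_i$ in an arbitrary measurable space.

\begin{definition}
Let $\mu$ be a distribution of types, $y$ a measurable function into $\{0,1\}$, and $W$ a symmetric measurable function into $[0,1]$. Draw $U_1,\dots,U_n$ independently from $\mu$ and set $Y_i=y(U_i)$. Given the types, tie each pair $i,j$ independently with probability $W(U_i,U_j)$. The class $\cH_n$ of \emph{homophily models} consists of all mixtures of the resulting laws of the observed data.
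\end{definition}

\begin{example}
A type may contain the person's school, neighborhood and entire trait history. Hence $\cH_n$ covers latent homophily, selection on the trait itself, and environments shared by groups. Mixing adds population-wide shocks. Since $\mu$, $y$ and $W$ may change with $n$, the network may be sparse, dense or geometrically clustered. By the Aldous--Hoover representation (Aldous, 1981), $\cH_n$ contains the law of $n$ people from any infinite exchangeable population.
\end{example}

We next describe contagion. The objects in the following assumptions are unknown, measurable and fixed as $n\to\infty$. The network is the sparse model of Bollob\'as, Janson and Riordan (2007).

\begin{assumption}\label{a:net}
Types are drawn independently from $\mu$. Given the types, pairs are tied independently with probability $\kappa(U_i,U_j)/n$. The kernel $\kappa$ is symmetric, satisfies $0\le\kappa\le M$, and is not almost everywhere zero.
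\end{assumption}

\begin{assumption}\label{a:dyn}
Given the types and the network, the initial traits $Y_i(0)$ are independent, with laws that depend only on $U_i$. During $[0,t^*]$, person $i$ switches state at a rate
\[
c\{t,U_i,Y_i(t-),F_{i0}(t-),F_{i1}(t-)\}\le\nu ,
\]
where $F_{is}$ is the number of her friends in state $s$. We observe $Y_i=Y_i(t^*)$.
\end{assumption}

\begin{assumption}\label{a:noise}
For some $\eta\in(0,1/2]$, one of the following holds.
\begin{itemize}
\item[(a)] All rates are at least $\eta$.
\item[(b)] We have $\eta\le\Pr\{Y_i(0)=1\mid U_i\}\le1-\eta$. People with exactly one friend switch from $0$ to $1$ at rate at least $\eta$. Either they also switch from $1$ to $0$ at rate at least $\eta$, or nobody ever switches from $1$ to $0$.
\end{itemize}
\end{assumption}

The function $c$ is otherwise arbitrary. Latent types may affect the trait in any time-varying way, and influence may be nonlinear and heterogeneous. Assumption \ref{a:noise} is a positivity condition. Under (a) the type may determine the initial trait, so ties may have been chosen on it. If $c$ does not depend on $(F_{i0},F_{i1})$, the model belongs to $\cH_n$. We call the contagion \emph{monotone} if changing a friend from $0$ to $1$ never lowers the rate from $0$ to $1$ and never raises the rate from $1$ to $0$.

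To define the causal effect, write
\[
Kf(u)=\int\kappa(u,u')f(u')\,\mu(du'),\qquad \lambda=K1 .
\]
As $n\to\infty$, the network around a person becomes a \emph{Poisson tree}, in which the children of a type-$u$ vertex have types forming a Poisson process of intensity $\kappa(u,u')\mu(du')$. Give a root of type $u$ one additional friend, whose trait is made to follow a step function $\xi:[0,t^*]\to\{0,1\}$. Let $f_\xi(u)$ be the probability that the root has trait $1$ at time $t^*$. With $f_0$ and $f_1$ corresponding to the constant paths, put
\[
\tau=f_1-f_0 .
\]
Then $K\tau(u)$ is the expected change in the number of friends with the trait when a person of type $u$ is held at $1$ rather than $0$.

For $d\ge1$, let
\[
w_d(u)=e^{-\lambda(u)/2}\frac{\{\lambda(u)/2\}^d}{d!},\qquad \pi_d=\int w_d\,d\mu,\qquad \mu_d(du)=\frac{w_d(u)\mu(du)}{\pi_d}.
\]
Thus $\mu_d$ is the limiting type distribution of people with $d$ friends in a given half of the population. The parameter of interest is
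\[
\theta=\limsup_{d\to\infty}\|K\tau\|_{L^2(\mu_d)},
\]
the root mean square effect of the best-connected types on their friends.

\begin{example}\label{eg:theta}
If all types have the same expected degree, then $\mu_d=\mu$, and $\theta>0$ unless $K\tau=0$ almost everywhere. If the contagion is monotone, then $\tau\ge0$, so $\theta\ge(\inf\kappa)\int\tau\,d\mu$. When $\inf\kappa>0$, every monotone contagion with a nonzero average effect therefore has $\theta>0$.
\end{example}

\section{Chain Based Approach}\label{sec:main}

\subsection{Identification}

Let $\cS$ consist of the first $N=\lfloor n/2\rfloor$ people and $\cR$ of the rest. For $i\in\cS$, let $D_i$ be the number of friends of $i$ in $\cR$. Put $L=\lceil\log n\rceil$ and fix $d\ge1$. A \emph{chain of order $m\ge1$} is a sequence
\[
(j_0,v_1,j_1,\dots,v_m,j_m)
\]
of distinct members of $\cS$ in which consecutive members are tied, each \emph{hub} $v_a$ has $D_{v_a}=d$, and each $j_a$ has $D_{j_a}\le L$. Define $T_{d,0}=1$ and
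\begin{equation}\label{eq:T}
T_{d,m}=\frac{N^{2m}}{N(N-1)\cdots(N-2m)}\sum_{\text{chains of order }m}Y_{j_0}Y_{j_m}.
\end{equation}
So $T_{d,1}$ concerns two friends of one hub, and $T_{d,2}$ concerns friends of two hubs who have a friend in common.

\begin{proposition}\label{p:null}
Under every model in $\cH_n$, the matrix $(ET_{d,a+b})_{0\le a,b\le k}$ is positive semidefinite for all $d$ and all $k$ with $4k<N$.
\end{proposition}

The simplest case is $(ET_{d,1})^2\le ET_{d,2}$. Larger matrices are needed when contagion and homophily act together.

We now evaluate these statistics under contagion. An \emph{ordinary branch} of a type-$u$ person is a friend with type drawn from $\kappa(u,u')\mu(du')/\lambda(u)$, together with that friend's Poisson tree. Draw $u$ from $\mu_d$, and give a person of that type $d+2+\mathrm{Poisson}\{\lambda(u)/2\}$ independent ordinary branches. Let $\xi$ be her trait path, and let $\Omega_d$ be the law of $(u,\xi)$. Define
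\[
\Lambda(u,\xi)=Kf_\xi(u),\qquad (Jf)(u,\xi)=Kf(u),\qquad \Gamma=JJ^* ,
\]
where $J$ maps $L^2(\mu)$ to $L^2(\Omega_d)$. Then $0\le\Lambda\le M$, and $\Gamma$ is self-adjoint with spectrum in $[0,M^2]$.

\begin{proposition}\label{p:limit}
Under Assumptions \ref{a:net}--\ref{a:noise} there are constants $\alpha_{d,m}$ such that, for fixed $d,m\ge1$,
\[
T_{d,m}\to(\pi_d/4)^m\alpha_{d,m}\quad\text{in $L^2$ as } n\to\infty .
\]
For fixed $m\ge1$,
\begin{equation}\label{eq:hub}
\alpha_{d,m}-\langle\Lambda,\Gamma^{m-1}\Lambda\rangle_{L^2(\Omega_d)}\to0\quad\text{as } d\to\infty .
\end{equation}
\end{proposition}

The function $\Lambda$ depends on how the hub behaved, whereas every function in the range of $\Gamma$ depends only on her type. The variation in $\Lambda$ caused by her behavior therefore contributes to the limit in \eqref{eq:hub} for $m=1$ and for no larger $m$. This is what conflicts with Proposition \ref{p:null}.

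Set $\alpha_{d,0}=1$, write $p_k(x)=(1-x/M^2)^k=\sum_ap_{k,a}x^a$, and define
\[
\Psi=\lim_{k\to\infty}\ \limsup_{d\to\infty}\ \sum_{a,b=0}^kp_{k,a}\,p_{k,b}\,\alpha_{d,a+b+1}.
\]
The fraction of $\cS$ with $D_i=d$ converges to $\pi_d$. Hence $\Psi$ is determined by the observed data law and any known upper bound $M$. We can now state the main identification result.

\begin{theorem}\label{t:id}
Suppose that Assumptions \ref{a:net}--\ref{a:noise} hold.
\begin{itemize}
\item[(i)] If $\theta>0$, then for some $d$ and $k$ the matrix $(\alpha_{d,a+b})_{0\le a,b\le k}$ has a negative eigenvalue.
\item[(ii)] Suppose that the contagion is monotone. Let $q>0$ be such that, for all large $d$ and all $u$, each of the two constant paths has probability at least $q$ under $\Omega_d$ given $u$. Under Assumption \ref{a:noise}(b) one may take $q=\eta e^{-\nu t^*}$. Then
\[
2\,\Psi^{1/2}\le\theta\le(2\Psi/q)^{1/2}.
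\]
\end{itemize}
\end{theorem}

In part (ii) the identified quantity $\Psi$ vanishes exactly when $\theta$ does, and the lower bound does not involve $q$. The two bounds coincide when $q=1/2$, that is, when hubs choose their state by a fair coin and keep it.

\subsection{Estimation and Inference}

The test in Algorithm \ref{alg} checks the inequalities of Proposition \ref{p:null} over a slowly growing range. It uses none of the unknown quantities of Section \ref{sec:prelim}.

\begin{algorithm}[ht]
\caption{Test of homophily from one snapshot}\label{alg}
Step 1. Put $k_n=\lfloor(\log n)^{1/2}\rfloor$. For $d=1,\dots,L$, compute $H_d=(T_{d,a+b})_{0\le a,b\le k_n}$.

Step 2. Reject $\cH_n$ if some $H_d$ has an eigenvalue below $-n^{-1/4}$.
\end{algorithm}

\begin{theorem}\label{t:test}
The test satisfies
\[
\sup_{P\in\cH_n}P(\text{reject})\le n^{-1/2+o(1)} .
\]
Let $Q_n$ be the law of the snapshot under Assumptions \ref{a:net}--\ref{a:noise}. If $\theta>0$, then $Q_n(\text{reject})\to1$, and consequently
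\[
\inf_{P\in\cH_n}\|Q_n-P\|_{\mathrm{TV}}\to1 .
\]
\end{theorem}

Thus no homophily model approximates such a contagion, even if it is chosen with knowledge of the contagion and afresh for each $n$. Under Assumption \ref{a:net} the expected number of paths enumerated in Step 1 is $n^{1+o(1)}$.

Theorem \ref{t:test} is compatible with the graphical argument of Shalizi and Thomas (2011), which shows that no observed variables block the back-door path between two friends. We do not block that path. We use the fact that one tie mechanism generates the whole network from independent individuals.

\section{Long-Running Contagion}\label{sec:long}

Assumption \ref{a:dyn} starts the process a bounded time before the snapshot. For established friendships it may have run much longer. Say that time-homogeneous dynamics \emph{forget their past} if there is a function $\epsilon(t)\to0$ with the following property. On every finite network, with any types, the processes started from any two configurations can be coupled so that each person's two traits differ at time $t$ with probability at most $\epsilon(t)$.

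Consider a person of type $u$ with one friend. Let $a_s(u)$ and $b_s(u)$ be her rates from $0$ to $1$ and from $1$ to $0$ when that friend is in state $s$. Put $\gamma=(a_1-a_0)+(b_0-b_1)$.

\begin{proposition}\label{p:long}
Suppose that Assumption \ref{a:net} holds with $\inf\kappa>0$. Suppose that the dynamics are time-homogeneous and monotone, have rates in $[\eta,\nu]$ with $\eta>0$, forget their past, and satisfy $\int\gamma\,d\mu>0$. Let the process run for a time $t_n\to\infty$ from any configuration, which may depend on the types and the network. Then the test rejects with probability tending to one. In particular, this holds in the stationary state.
\end{proposition}

\begin{example}
In the binary linear-in-means, or noisy voter, model, a person of type $u$ copies a randomly chosen friend at rate $\beta(u)$. She also resets to $1$ at rate $a(u)\ge\eta$ and to $0$ at rate $b(u)\ge\eta$. Tracing a trait backwards in time, one meets a reset at rate at least $2\eta$, so $\epsilon(t)=e^{-2\eta t}$. Here $\gamma=2\beta$. For bounded $a,b,\beta$, Proposition \ref{p:long} applies whenever $\inf\kappa>0$ and $\int\beta\,d\mu>0$.
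\end{example}

Some restriction on long-running processes is necessary. In the Ising dynamics with $\beta>0$, each person redraws her trait at rate one, choosing $1$ with log odds $2\beta(F_{i1}-F_{i0})$. Let $\kappa$ be a constant $\lambda>0$. Run for any fixed positive time from fair coins, these dynamics satisfy Assumptions \ref{a:net}--\ref{a:noise} with $\theta>0$, and so are detected. At equilibrium they can be undetectable.

\begin{proposition}\label{p:ising}
Let $Q_n$ be the law of the snapshot in the stationary state of the Ising dynamics, and suppose that $\lambda\tanh\beta<1$. For $n>\lambda$ there is $P_n\in\cH_n$ such that
\[
Q_n\le(1-\lambda\tanh\beta)^{-1/2}P_n .
\]
Hence every test whose size over $\cH_n$ tends to zero has power tending to zero.
\end{proposition}

This is a version of the known link between Ising models and block models (Mossel, Neeman and Sly, 2015). In these dynamics a hub and her friends lock each other in place, for a time that grows with her degree, so the past is not forgotten uniformly.

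\section{Discussion}\label{sec:disc}

We have shown that contagion and homophily can be separated without any temporal information. Feedback at unobserved times, the difficulty raised by Liu and Tchetgen Tchetgen (2020), affects neither the validity nor the consistency of the test. The price is that a large network must be observed. A sample of disjoint dyads contains no chains.

A rejection excludes $\cH_n$. Reading it as contagion requires that ties be independent given types and that traits not respond to the number of friends alone. Triadic closure, or a cap on nominations as in the Framingham study, also lies outside $\cH_n$.

Validity holds for clustered networks, but we have proved consistency only for locally tree-like networks with fixed ties and a binary trait. Clustered alternatives, and ties that evolve together with the trait, remain open. The bounds of Theorem \ref{t:id} concern the best-connected types, and in general they do not give point identification.

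Finally, our proof uses hubs of large fixed degree, which are rare under a bounded kernel. The sample sizes it implies are therefore very large. Theorem \ref{t:test} establishes what a snapshot can reveal in principle, and we make no claim about power in samples of moderate size.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aldous, D. J. (1981). Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.} 11, 581--598.
\item Bollob\'as, B., Janson, S. and Riordan, O. (2007). The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31, 3--122.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Bramoull\'e, Y., Djebbari, H. and Fortin, B. (2009). Identification of peer effects through social networks. \emph{J. Econometrics} 150, 41--55.
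\item Christakis, N. A. and Fowler, J. H. (2007). The spread of obesity in a large social network over 32 years. \emph{New Engl. J. Med.} 357, 370--379.
\item Clark, D. A. (2026). Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197.
\item Egami, N. and Tchetgen Tchetgen, E. J. (2024). Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. \emph{J. R. Stat. Soc. B} 86, 487--511.
\item Freedman, M., Lov\'asz, L. and Schrijver, A. (2007). Reflection positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer. Math. Soc.} 20, 37--51.
\item Graham, B. S. (2008). Identifying social interactions through conditional variance restrictions. \emph{Econometrica} 76, 643--660.
\item Jackson, M. O. and Storms, E. C. (2017). Behavioral communities and the atomic structure of networks. arXiv:1710.04656.
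\item Liggett, T. M. (1985). \emph{Interacting Particle Systems}. Springer.
\item Liu, L. and Tchetgen Tchetgen, E. (2020). Regression-based negative control of homophily in dyadic peer effect analysis. arXiv:2002.06521.
\item McFowland III, E. and Shalizi, C. R. (2023). Estimating causal peer influence in homophilous social networks by inferring latent locations. \emph{J. Amer. Statist. Assoc.} 118, 707--718.
\item Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162, 431--461.
\item Shalizi, C. R. and Thomas, A. C. (2011). Homophily and contagion are generically confounded in observational social network studies. \emph{Sociol. Methods Res.} 40, 211--239.
\item VanderWeele, T. J. and An, W. (2013). Social networks and causal inference. In \emph{Handbook of Causal Analysis for Social Research}, Chapter 17. Springer.
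\item Ver Steeg, G. and Galstyan, A. (2011). A sequence of relaxations constraining hidden variable models. arXiv:1106.1636.
\item Ver Steeg, G. and Galstyan, A. (2013). Statistical tests for contagion in observational social network studies. \emph{AISTATS}; arXiv:1211.4889.
\item Wu, Y. and Bhattacharya, R. (2025). Network causal effect estimation in graphical models of contagion and latent confounding. \emph{CLeaR}; arXiv:2411.01371.
\end{list}}

\appendix
\section{Appendix}

We construct the dynamics by giving each person a Poisson clock of rate $\nu$, with an independent uniform mark at each ring. At a ring she switches if the mark is at most $c/\nu$. We use three elementary facts.

\begin{itemize}
\item[(F1)] Consider a time interval of length $t$, and let $\delta\le\min(1,t)$. Whatever her friends do, a person keeps her state throughout the interval with probability at least $e^{-\nu t}$. If her rate out of that state is at least $\eta$, then with probability at least $\eta\delta e^{-\nu t}$ she switches within time $\delta$ and keeps the new state to the end. For the second claim, require exactly one ring, within time $\delta$ and with mark at most $\eta/\nu$.
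\item[(F2)] If $\xi$ and $\xi'$ agree outside an interval of length $\delta$, then $|f_\xi-f_{\xi'}|\le\nu\delta$. The additional friend matters only when the root's clock rings.
\item[(F3)] Suppose that two events each have probability at least $q$, and that a random variable takes values on them in two intervals at distance $g$. Then its variance is at least $qg^2/2$.
\end{itemize}

For monotone dynamics we also use the standard order-preserving coupling (Liggett, 1985, Chapter III). It shows that $\xi\le\xi'$ implies $f_\xi\le f_{\xi'}$, and that the same ordering holds conditionally on the tree.

\subsection*{Proof of Proposition \ref{p:null}}

Averages of positive semidefinite matrices are positive semidefinite, so it suffices to treat one triple $(\mu,y,W)$. Let $\cF$ be generated by the types in $\cR$. Given $\cF$, the pairs $(U_i,D_i)$ for $i\in\cS$ are independent with a common law $\tilde\mu$. Given also these pairs, ties within $\cS$ are independent with probabilities $W(U_i,U_j)$.

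On $L^2(\tilde\mu)$, let $G$ be the integral operator with kernel $NW$. Let $I$ and $I_d$ be multiplication by $1(D\le L)$ and $1(D=d)$. Put $h=y(U)1(D\le L)$ and $B=IGI_dGI$, which is bounded and self-adjoint. The denominator in \eqref{eq:T} is the number of sequences of $2m+1$ distinct members of $\cS$. Hence
\[
E(T_{d,m}\mid\cF)=\langle h,B^mh\rangle\qquad(m\ge1).
\]
For any real vector $z$,
\begin{equation}\label{eq:psd}
\sum_{a,b=0}^kz_az_b\,E(T_{d,a+b}\mid\cF)=z_0^2\,(1-\|h\|^2)+\Big\|\sum_{a=0}^kz_aB^ah\Big\|^2\ge0 .
\end{equation}
Taking expectations proves the claim.

The same argument applies if we count only chains whose members all have types in a fixed measurable set. One multiplies $I$, $I_d$ and $h$ by the indicator of that set. \qed

\subsection*{Proof of Proposition \ref{p:limit}}

\emph{Step 1: the limit in $n$.} Fix a sequence of $2m+1$ distinct members of $\cS$. Condition on their types $u_0,\dots,u_{2m}$ and on the presence of the $2m$ consecutive ties. Given the types, these ties are present with probability $n^{-2m}\prod_{a=1}^{2m}\kappa(u_{a-1},u_a)$.

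Define the $r$-neighborhood to consist of all ties with an end at distance less than $r$ from the sequence, together with the type and the half ($\cS$ or $\cR$) of each person involved. Consider a given forest of depth at most $r$ hanging from the sequence, with given types and halves. Each new vertex can be chosen in $\{1+o(1)\}n/2$ ways and is attached with probability $\kappa/n$. The probability that the vertices of depth less than $r$ have no further ties tends to the product of $e^{-\lambda(u)}$ over those vertices. So the density of the forest converges to its density when independent Poisson trees hang from the sequence and halves are assigned by fair coins. By Scheff\'e's lemma, the $r$-neighborhood converges to this limit in total variation.

The trait $Y_j(t^*)$ of a member of the sequence is determined by the $r$-neighborhood and its initial states, clocks and marks, unless there is a self-avoiding path $j=i_0,i_1,\dots,i_r$ on which $i_0,\dots,i_{r-1}$ ring at decreasing times. Each step of a path uses one of at most two conditioned ties, or one of at most $n$ ties of probability at most $M/n$. The expected number of paths of length $r$ from $j$ is therefore at most $(M+2)^r$. So the exception has probability at most
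\[
\{(M+2)\nu t^*\}^r/r! ,
\]
uniformly in $n$. The same bound holds in the limit tree, and shows that the dynamics are well defined there.

In the limit tree the constraint $D\le L$ disappears. A hub of type $u$ has $D=d$ with probability $w_d(u)$, and given this it has $d+\mathrm{Poisson}\{\lambda(u)/2\}$ independent ordinary branches. Let $e_d(u_0,\dots,u_{2m})$ be the expectation of $Y_{j_0}Y_{j_m}$ given that all hubs have $D=d$. Since $N/n\to1/2$, bounded convergence gives $ET_{d,m}\to(\pi_d/4)^m\alpha_{d,m}$, where
\begin{equation}\label{eq:alpha}
\alpha_{d,m}=\int e_d(u_0,\dots,u_{2m})\prod_{a=1}^{2m}\kappa(u_{a-1},u_a)\prod_{a\text{ even}}\mu(du_a)\prod_{a\text{ odd}}\mu_d(du_a).
\end{equation}

For the second moment, apply the same argument to two disjoint sequences. Their limit trees are independent, so disjoint pairs contribute $(\pi_d/4)^{2m}\alpha_{d,m}^2+o(1)$ to $ET_{d,m}^2$. The expected number of pairs of chains that share a person is at most $nM^{2m}(2m+1)^2(M+2)^{2m}$. These pairs contribute $O(1/n)$. This proves convergence in $L^2$.

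\medskip
\emph{Step 2: the limit in $d$.} Work in the limit tree. Fix the types on the chain, the number $\ell_v\ge d$ of ordinary branches of each hub $v$, and the ring times of the hubs. A hub with $r_v$ rings has at most $2^{r_v+1}$ possible paths. Fix one path $\xi_v$ for each hub, and consider the \emph{forced system} in which the hubs are made to follow these paths.

Let $g_v\in[0,1]$ be the probability, over the initial state and marks of $v$, that her own rule reproduces $\xi_v$ when it is given the friend counts of the forced system. Processing the relevant rings in time order shows that the hubs follow $(\xi_v)$ in the original system exactly when all these reproductions succeed. On that event the two systems agree. The forced system does not use the hubs' initial states or marks, so
\begin{equation}\label{eq:force}
E\big[Y_{j_0}Y_{j_m}1\{\text{the hubs follow }(\xi_v)\}\big]=E^{\mathrm{forced}}\Big[Y_{j_0}Y_{j_m}\prod_vg_v\Big].
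\end{equation}

In the forced system, the components of the tree with the hubs deleted evolve independently. They are the ordinary branches and the components containing $j_0,\dots,j_m$.

Let $v$ ring at times $t_1<\dots<t_{r_v}$, and put $t_0=0$. The \emph{pattern} of a friend of $v$ is the vector of that friend's states at $t_1,\dots,t_{r_v}$. Then $g_v$ is a function of the vector that counts the friends of $v$ by pattern. Call all patterns feasible, except that only nondecreasing patterns are feasible if nobody switches from $1$ to $0$. Every friend of $v$ has a feasible pattern.

The $\ell_v$ ordinary friends of $v$ have independent patterns with a common law $\zeta$. An ordinary friend has no friend other than $v$ with probability at least $e^{-M}$. By Assumption \ref{a:noise} and (F1), every feasible pattern $x$ therefore satisfies
\[
\zeta(x)\ge\zeta_v^*:=e^{-M}\,\eta\,e^{-\nu t^*}\prod_{i=1}^{r_v}\eta\min(1,t_i-t_{i-1}).
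\]
This bound is almost surely positive and depends only on the ring times.

Let $Z_\ell$ be multinomial with $\ell$ trials and cell probabilities $\zeta$, and let $\mathbf 1_x$ be the unit vector of pattern $x$. The law of $Z_\ell+\mathbf 1_x$ has density $z\mapsto z(x)/\{(\ell+1)\zeta(x)\}$ with respect to the law of $Z_{\ell+1}$. By the Cauchy--Schwarz inequality, their total variation distance is at most $\frac12\{(\ell+1)\zeta(x)\}^{-1/2}$.

Apply this bound once for each of the two chain friends of $v$. Given the components of $j_0,\dots,j_m$, the variables $g_v$ are independent, and the conditional mean of $g_v$ is within $(d\zeta_v^*)^{-1/2}$ of a constant $\bar g_v$. This constant is the mean of $g_v$ when $v$ has $\ell_v+2$ ordinary branches and no other friends. By the argument for \eqref{eq:force}, $\bar g_v$ is the probability that such a hub follows $\xi_v$, given its ring times.

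In the forced system, $Y_{j_0}$ and $Y_{j_m}$ are independent with means $f_{\xi_{v_1}}(u_0)$ and $f_{\xi_{v_m}}(u_{2m})$. So \eqref{eq:force} differs from
\[
f_{\xi_{v_1}}(u_0)\,f_{\xi_{v_m}}(u_{2m})\prod_v\bar g_v
\]
by at most $\sum_v(d\zeta_v^*)^{-1/2}$. Now sum over the paths. Both sums lie in $[0,1]$, so they differ by at most
\[
\min\Big\{1,\ 2^{\sum_v(r_v+1)}\sum_v(d\zeta_v^*)^{-1/2}\Big\}.
\]
This depends only on $d$ and the ring times, whose law involves neither $d$ nor the types. By dominated convergence its expectation tends to zero as $d\to\infty$. Thus, uniformly in the types,
\[
e_d(u_0,\dots,u_{2m})=E\{f_{\xi_{v_1}}(u_0)f_{\xi_{v_m}}(u_{2m})\}+o(1),
\]
where the hubs' paths are drawn independently from $\Omega_d$ given their types.

Substitute this in \eqref{eq:alpha}. Integrating over $u_0$ and $u_{2m}$ gives a factor $\Lambda$ at the first hub and a factor $\Lambda$ at the last. Integrating over each interior even variable gives $\int\kappa(u,u'')\kappa(u'',u')\mu(du'')$, which is the kernel of $\Gamma$. This proves \eqref{eq:hub}. \qed

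\subsection*{Proof of Theorem \ref{t:id}}

Let $\omega_d$ be the spectral measure of $\Gamma$ at $\Lambda$. It is supported on $[0,M^2]$ and has mass $\|\Lambda\|^2\le M^2$. By \eqref{eq:hub}, for each $m\ge1$,
\begin{equation}\label{eq:mom}
\alpha_{d,m}=\int x^{m-1}\,\omega_d(dx)+o(1)\qquad(d\to\infty).
\end{equation}
Put $V_d=E\{\Var(\Lambda\mid u)\}$ under $\Omega_d$. A function with mean zero given $u$ is orthogonal to the range of $J$, and so lies in the kernel of $\Gamma$. Projecting $\Lambda$ on these functions gives
\begin{equation}\label{eq:atom}
\omega_d(\{0\})\ge V_d .
\end{equation}
On $[0,M^2]$ we have $0\le p_k\le1$ and $xp_k(x)^2\le M^2/(2k+1)$, and $p_k(0)=1$.

\medskip
\emph{Part (i).} We first show that $\limsup_dV_d>0$. Under Assumption \ref{a:noise}(b), each constant path $s$ has probability at least $q=\eta e^{-\nu t^*}$ given $u$, and $\Lambda=Kf_s$ on that path. By (F3),
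\begin{equation}\label{eq:V}
V_d\ge\tfrac12\,q\,\|K\tau\|^2_{L^2(\mu_d)} .
\end{equation}
Under Assumption \ref{a:noise}(a), let $\delta\le\min(1,t^*)$. By (F1), the hub is in state $s$ throughout $[\delta,t^*]$ with probability at least $\eta\delta e^{-\nu t^*}$. By (F2), $|\Lambda-Kf_s|\le M\nu\delta$ on that event. Then (F3) and the triangle inequality give
\[
V_d\ge\tfrac12\,\eta\delta e^{-\nu t^*}\big(\|K\tau\|_{L^2(\mu_d)}-2M\nu\delta\big)_+^2 .
\]
For small $\delta$ this has a positive limit superior, because $\theta>0$.

Now fix any $V$ with $0<V\le\limsup_dV_d$, and choose $k$ with $M^4/(2k+1)\le V^2/2$. Put $z_0=-V$ and $z_{a+1}=p_{k,a}$ for $0\le a\le k$. By \eqref{eq:mom} and \eqref{eq:atom},
\begin{align*}
\sum_{a,b=0}^{k+1}z_az_b\,\alpha_{d,a+b}
&=V^2-2V\int p_k\,d\omega_d+\int xp_k(x)^2\,\omega_d(dx)+o(1)\\
&\le V^2-2VV_d+\frac{M^4}{2k+1}+o(1).
\end{align*}
The limit inferior over $d$ is at most $-V^2/2$. Hence, for some $d$,
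\begin{equation}\label{eq:neg}
\sum_{a,b=0}^{k+1}z_az_b\,\alpha_{d,a+b}\le-V^2/4 .
\end{equation}
Note that the vector $z$ depends only on $M$ and $V$.

\medskip
\emph{Part (ii).} By \eqref{eq:mom}, the inner limit in the definition of $\Psi$ equals
\[
\limsup_d\int p_k^2\,d\omega_d=\limsup_d\|p_k(\Gamma)\Lambda\|^2 .
\]
This is nonincreasing in $k$, so $\Psi$ exists. Inequality \eqref{eq:V} holds for all large $d$ with the $q$ of the statement. Together with \eqref{eq:atom}, it gives $\Psi\ge q\theta^2/2$.

For the other bound, put $\bar f=(f_0+f_1)/2$. Monotonicity gives $f_0\le f_\xi\le f_1$, so $|\Lambda-J\bar f|\le K\tau/2$. We have $\|p_k(\Gamma)\|\le1$ and
\[
\|p_k(\Gamma)J\|^2=\|p_k(\Gamma)\Gamma p_k(\Gamma)\|\le M^2/(2k+1).
\]
Therefore
\[
\|p_k(\Gamma)\Lambda\|\le\tfrac12\|K\tau\|_{L^2(\mu_d)}+M(2k+1)^{-1/2}.
\]
Letting $d\to\infty$ and then $k\to\infty$ gives $\Psi^{1/2}\le\theta/2$. \qed

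\subsection*{Proof of Theorem \ref{t:test}}

\emph{Size.} It suffices to bound the rejection probability uniformly over triples $(\mu,y,W)$. Call a type $u$ \emph{light} if $N\int W(u,u')\mu(du')\le10L$.

Given a type that is not light, $D_i$ is binomial with mean greater than $10L$. By Chernoff's bound, $D_i\le L$ then has probability at most $e^{-4L}\le n^{-4}$. For $d\le L$, every member of a chain has $D_i\le L$. Let $T'_{d,m}$ and $H'_d$ count only the chains of light people. Outside an event of probability $n^{-3}$, we have $H_d=H'_d$ for all $d\le L$. By \eqref{eq:psd} and the remark after it, $E(H'_d\mid\cF)$ is positive semidefinite.

Let $\Delta$ be the larger of $1$ and the greatest number of friends in $\cS$ of a light member of $\cS$. Given a light type, that number of friends is binomial with mean at most $10L$. Hence
\[
Ee^{\Delta}\le e+Ne^{10(e-1)L}\le e^{19L}.
\]
For $x\ge0$ and $0\le j\le19L$ we have $x^j\le(19L)^j(1+e^{x-19L})$. So $E\Delta^j\le2(19L)^j$ for these $j$.

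We use the Efron--Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). It states that a function $Z$ of independent blocks has $\Var Z\le\frac12\sum_iE(Z-Z^{(i)})^2$, where $Z^{(i)}$ is obtained by resampling block $i$.

Generate the ties from independent uniform variables. For $i\in\cS$, let block $i$ contain $U_i$, the uniforms for ties between $i$ and $\cR$, and the uniforms for ties between $i$ and the members $j<i$ of $\cS$. These blocks are independent given $\cF$. Resampling block $i$ affects only the chains through $i$, and at most $(2m+1)\Delta^{2m}$ light chains of order $m$ pass through $i$. The change in the sum in \eqref{eq:T} is at most the larger of the values of this bound before and after resampling. Its mean square is therefore at most $4(2m+1)^2(19L)^{4m}$.

For large $n$ and $m\le2k_n$, the factor before the sum in \eqref{eq:T} is at most $2/N$. Hence
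\[
E\Var(T'_{d,m}\mid\cF)\le\frac{8(2m+1)^2(19L)^{4m}}{N}\le n^{-1+o(1)},
\]
uniformly in $d$, in $m\le2k_n$ and in the model.

If $H'_d$ has an eigenvalue below $-n^{-1/4}$, then the Frobenius norm of $H'_d-E(H'_d\mid\cF)$ exceeds $n^{-1/4}$. By Markov's inequality and a union bound over $d$,
\[
P(\text{reject})\le n^{-3}+L(k_n+1)^2\,n^{1/2}\,n^{-1+o(1)}=n^{-1/2+o(1)} .
\]

\medskip
\emph{Power.} Take $d$ and $z$ from \eqref{eq:neg}, and put $\tilde z_a=(4/\pi_d)^az_a$, padded with zeros. For large $n$ we have $d\le L$ and $k+1\le k_n$. By Proposition \ref{p:limit}, $\tilde z^{\top}H_d\tilde z$ converges in probability to a constant that is at most $-V^2/4$. Since $\|\tilde z\|$ is fixed, the smallest eigenvalue of $H_d$ is below a negative constant with probability tending to one.

Finally, $\|Q_n-P\|_{\mathrm{TV}}\ge Q_n(\text{reject})-P(\text{reject})$ for every $P\in\cH_n$. \qed

\subsection*{Proof of Proposition \ref{p:long}}

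We may assume that $\eta\le1/2$. Fix $t\ge1$. Let $Y'$ be the process started from all zeros $t$ time units before the snapshot. It satisfies Assumptions \ref{a:net}, \ref{a:dyn} and \ref{a:noise}(a) with $t^*=t$.

We first show that, for $Y'$, the quantity $V_d$ is bounded below by a constant $V>0$ that depends on neither $d$ nor $t$. Condition on the hub's type and on her path up to time $t-1$. Let $\xi^s$ be this path continued by the constant $s$.

Consider a friend who has no other friend. Let $x_s(r)$ be the probability that this friend is in state $1$ at time $t-1+r$ when the hub follows $\xi^s$. Then $x_1(0)=x_0(0)$, and the forward equations give
\[
(x_1-x_0)'=-(a_1+b_1)(x_1-x_0)+(a_1-a_0)(1-x_0)+(b_0-b_1)x_0 .
\]
By (F1), both $x_0(r)$ and $1-x_0(r)$ are at least $\eta e^{-\nu}/2$ for $r\in[1/2,1]$. Since $a_1+b_1\le2\nu$, integration gives $x_1(1)-x_0(1)\ge\eta e^{-2\nu}\gamma/4$.

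For friends who have other friends, the corresponding difference is nonnegative by monotonicity. A friend has no other friend with probability at least $e^{-M}$. Hence
\[
\Lambda(u,\xi^1)-\Lambda(u,\xi^0)\ge g:=\tfrac14(\inf\kappa)\,\eta\,e^{-M-2\nu}\int\gamma\,d\mu>0 .
\]
Choose $\delta\le1$ with $2M\nu\delta\le g/2$. By (F1), the hub is in state $s$ throughout $[t-1+\delta,t]$ with conditional probability at least $\eta\delta e^{-\nu}$. By (F2), $\Lambda$ is then within $M\nu\delta$ of $\Lambda(u,\xi^s)$. By (F3) and the law of total variance,
\[
V_d\ge V:=\eta\delta e^{-\nu}g^2/8 .
\]

The vector $z$ in \eqref{eq:neg} can therefore be chosen independently of $t$. Choose $d=d(t)$ so that \eqref{eq:neg} holds for $Y'$. Let $X_n$ and $X'_n$ be the values of $\tilde z^{\top}H_d\tilde z$ computed from $Y$ and from $Y'$. By Proposition \ref{p:limit}, $X'_n$ converges in probability to a constant that is at most $-V^2/4$.

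Once $t_n\ge t$, we can couple the two processes so that, given the types and the network, each trait differs with probability at most $\epsilon(t)$. By Step 1 of the proof of Proposition \ref{p:limit}, the statistic \eqref{eq:T} with all traits set to one has limiting mean at most $(\pi_d/4)^mM^{2m}$. Thus
\[
\limsup_nE|X_n-X'_n|\le C\epsilon(t),\qquad C=2\sum_{a,b}|z_az_b|M^{2(a+b)},
\]
and $C$ does not depend on $t$. By Markov's inequality,
\[
\liminf_n\Pr(X_n\le-V^2/16)\ge1-8C\epsilon(t)/V^2 .
\]
For large $n$ the test rejects on this event. Letting $t\to\infty$ completes the proof. \qed

\subsection*{Proof of Proposition \ref{p:ising}}

Write $\sigma_i=2Y_i-1$, $\vartheta=\tanh\beta$ and $p=\lambda/n$. Let $\rho(A)$ be the probability of the network $A$, and put
\[
\Pi(A,\sigma)=2^{-n}\prod_{\text{ties }ij}(1+\vartheta\sigma_i\sigma_j),\qquad Z(A)=\sum_\sigma\Pi(A,\sigma).
\]
By detailed balance, $Q_n(A,\sigma)=\rho(A)\Pi(A,\sigma)/Z(A)$. Define
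\[
P_n(A,\sigma)=\rho(A)\Pi(A,\sigma)/E_\rho Z .
\]

Under $P_n$ and given $\sigma$, ties are independent with probabilities $p(1+\vartheta\sigma_i\sigma_j)/(1+p\vartheta\sigma_i\sigma_j)$. Put $b=\operatorname{artanh}(p\vartheta)$ and let $X$ be standard normal. The marginal law of $\sigma$ is proportional to
\[
\prod_{i<j}(1+p\vartheta\sigma_i\sigma_j)\ \propto\ \exp\Big\{\tfrac b2\Big(\sum_i\sigma_i\Big)^2\Big\}=E\exp\Big(b^{1/2}X\sum_i\sigma_i\Big).
\]
This is a mixture of laws with independent, identically distributed coordinates. Hence $P_n\in\cH_n$, with type $\sigma_i$.

Expanding the product that defines $\Pi$ shows that $Z(A)\ge1$, because every monomial in $\sigma$ averages to $0$ or $1$. Therefore
\begin{align*}
\frac{Q_n}{P_n}\le E_\rho Z
&=2^{-n}\sum_\sigma\prod_{i<j}(1+p\vartheta\sigma_i\sigma_j)
\le2^{-n}\sum_\sigma\exp\Big\{\tfrac{p\vartheta}2\Big(\sum_i\sigma_i\Big)^2\Big\}\\
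&=E\cosh^n\{(p\vartheta)^{1/2}X\}\le Ee^{\lambda\vartheta X^2/2}=(1-\lambda\vartheta)^{-1/2}. \qquad\qed
\end{align*}

\end{document}
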